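\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\la{\lambda}\def\om{\omega}\def\de{\delta}\def\eps{\varepsilon}
\def\sg{\sigma}\def\ka{\kappa}\def\i{\mathrm i}\def\dd{\mathrm d}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\U{\mathcal U}\def\m{\mathfrak m}\def\z{\mathfrak z}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\Res{\operatorname{Res}}

\title{Solution of the Baxter equations for the $q$-Toda chain at $|q|=1$\\ and the Hatsuda--Mari\~no quantisation conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the pair of Baxter equations of the $N$-particle $q$-Toda chain for real Planck constant $\hbar$. The solutions are labelled by $N-1$ non-negative integers and obey the exact quantisation conditions conjectured by Hatsuda and Mari\~no. For every $\hbar>0$, we prove these conditions near the large radius limit, with the cancellation of poles and the convergence of the series. For almost every $\hbar$, we prove them for the whole spectrum, provided that $N$ is even or the coupling is at most one.
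\end{abstract}

\tableofcontents

\section{Introduction}

The $q$-Toda chain of Ruijsenaars \cite{Rui} depends on two periods $\om_1,\om_2$, and its deformation parameter is $q=e^{\i\pi\om_1/\om_2}$. Separation of variables \cite{KuTs,KLS} and the Baxter operator \cite{BKP0} both lead from its spectral problem to two difference equations, exchanged by $\om_1\leftrightarrow\om_2$. The ordinary Toda chain has a single such equation. It was solved in \cite{Gu,PG}, and Kozlowski and Teschner \cite{KT} showed that the outcome is the quantisation condition of Nekrasov and Shatashvili \cite{NS}. Solutions for $|q|<1$ were built in \cite{Se,KS}. In that regime Babelon, Kozlowski and Pasquier \cite{BKP} derived Bethe equations for all $N$. Their determinants diverge at $|q|=1$, and they left open both this case and the comparison with \cite{HM}.

For real periods, the Nekrasov--Shatashvili free energy has poles at a dense set of values of $\hbar=2\pi\om_1/\om_2$. Building on \cite{KM,GHM}, Wang, Zhang and Huang \cite{WZH} for $N=2$, and Hatsuda and Mari\~no \cite{HM} for all $N$, conjectured that adding its modular dual removes the poles and gives the exact spectrum. The conjecture is supported by numerics, by a WKB argument \cite{KP}, and by proposed eigenfunctions \cite{Sc,Za}. Rigorous work on related questions includes \cite{DKS}, at the self-dual value of $\hbar$, and \cite{Hu}, on formal identities for quantum periods. We know of no proof, even for $N=2$.

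In this paper we classify the solutions of the Baxter equations for all real periods, and prove the conjecture in the ranges given in Theorem \ref{T2}. The form $q_+-\xi q_-$ of the solution and the Wronskian identities come from \cite{KT,BKP}. In place of the determinants we use series with poles dense on lines. Their residues are obtained from Avila's global theory \cite{Av} and from Aubry duality, in the spirit of \cite{GJYZ}. The link with instanton counting combines the Mayer expansion of \cite{NS,MY,Bo} with Nekrasov's Dyson--Schwinger equations \cite{Ne}.

Section \ref{S2} sets up the problem and states the results. Section \ref{S3} classifies the solutions. Section \ref{S4} derives Bethe equations when $\om_1/\om_2$ is Diophantine, and Section \ref{S5} identifies the quantum numbers and passes to arbitrary $\hbar$. Appendix \ref{AA} relates the Bethe equations to the free energy. Appendix \ref{AB} lists what we need about the double sine function.

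\section{The model and its quantisation conditions}\label{S2}

\subsection{The Baxter equations}

Let $N\ge2$, $\om_1,\om_2>0$, $\ka\in\R$ and $\N=\{0,1,\dots\}$. Set
\[
\Omega=\om_1+\om_2,\quad b=\frac{\om_1}{\om_2},\quad \hbar=2\pi b,\quad p=e^{\i\hbar},\quad g=e^{-\frac{\pi\ka}{\om_1\om_2}},\quad \eps=g^{N\om_1},\quad\sg=(-\i)^N .
\]
A tilde denotes the exchange $\om_1\leftrightarrow\om_2$. A translation of $\la$ sets the total momentum to zero. The unknown polynomial is then
\[
t(\la)=\sum_{j=0}^N(-1)^jH_je^{(N-2j)\pi\la/\om_2}=\prod_{k=1}^N2\sinh\frac{\pi(\la-\tau_k)}{\om_2},\qquad H_0=H_N=1,\quad\sum_k\tau_k=0 ,
\]
together with a polynomial $\tilde t$ of the dual form. We call $(t,\tilde t)$ a \emph{level} if there is an entire function $q\neq0$ with
\begin{align}
t(\la)q(\la)&=\eps\big(\sg q(\la-\i\om_1)+\sg^{-1}q(\la+\i\om_1)\big),\label{B1}\\
\tilde t(\la)q(\la)&=\tilde\eps\big(\sg q(\la-\i\om_2)+\sg^{-1}q(\la+\i\om_2)\big),\label{B2}\\
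|q(x+\i y)|&\le C_Y\exp\Big\{\frac{N\pi}{\om_1\om_2}\Big(|y|-\frac\Omega2\Big)|x|\Big\}\quad\text{for }|y|\le Y\text{ and every }Y.\label{gr}
\end{align}
This is the spectral problem of \cite{KLS,BKP}. The bound \eqref{gr} is the growth of the double sine solutions of the open chain.

\subsection{The quantum mirror map}

Here $\tau$ and $\eps$ may be complex, with $\Re\tau_1<\dots<\Re\tau_N$. A line $\Re\la=x$ is a \emph{gap line of index $j$} if exactly $j$ of the $\tau_k$ lie to its left and $|t|>2|\eps|$ on it. By the three lines theorem, the gap lines of given index fill an interval. We call $(\tau,\eps)$ \emph{separated} if every index $0,\dots,N$ occurs. If moreover $\tau$ is real and $\eps>0$, we call $t$ \emph{Harnack}. This means that $|t|>2\eps$ somewhere between any two consecutive roots.

On a gap line, the continued fraction $\m(\la)=t(\la)-\eps^2/\m(\la-\i\om_1)$ converges and $|\m-t|\le|\eps|$. Let $\alpha_j$ be the mean of $\log(\m/t)$ along a gap line of index $j$. Then $|\alpha_j|\le\log2$ and $\alpha_0=\alpha_N=0$. The \emph{quantum mirror map} \cite{ACDKV} is $(\tau,\eps)\mapsto\de$, where
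\[
\de_1+\dots+\de_j=\tau_1+\dots+\tau_j-\frac{\om_2}{2\pi}\alpha_j .
\]
It is holomorphic in $(\tau,\eps)$ and continuous in $b$. We write $t_\de$ for the polynomial with roots $\de_k$, and for $1\le j<N$ we put
\[
T_j=\frac{2\pi}{\om_2}(\de_{j+1}-\de_j),\qquad T_N=-2\log\eps,\qquad T_0=T_N+\sum_{j=1}^{N-1}\min(j,N-j)\,T_j .
\]
Three properties will be used.

\smallskip\noindent(M1) On a gap line of index $j$, the recurrence
\begin{equation}\label{rec}
t(\la+\i n\om_1)c_n=\eps(c_{n+1}+c_{n-1})
\end{equation}
is uniformly hyperbolic, and for irrational $b$ its Lyapunov exponent is the mean of $\log|\m/\eps|$, namely
\[
\ell_j(x)=\frac\pi{\om_2}\big[(2j-N)x-2\Re(\de_1+\dots+\de_j)\big]-\log|\eps| .
\]
The exponent is convex in $x$. Hence $\Re\de_k$ lies strictly between the gap lines of index $k-1$ and those of index $k$, and by continuity this holds for all $b$. Consequently
\[
L(x):=\max_j\ell_j(x)=\frac\pi{\om_2}\sum_k|x-\Re\de_k|-\log|\eps|,\qquad\min L=\tfrac12\Re T_0 .
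\]
The minimum is positive if $|\eps|\le1$. It is also positive if $N$ is even, being then the constant $\ell_{N/2}$.

\smallskip\noindent(M2) Let $K_n$ be the $n\times n$ matrix with entries $\eps/t(\la+\i k\om_1)$ at $(k,k\pm1)$, so that $\|K_n\|<1$. Then $\alpha_j$ is the limit of the mean of $n^{-1}\log\det(1-K_n)$. Reversing the indices shows that $\de$ is real for Harnack $t$, and then $|t(\de_k)|\le2\eps$ by (M1). Since $\Re(1-K_n)^{-1}\ge\frac12$, each $\ell_j$ increases when $\eps$ moves radially towards $0$. The open set
\[
\U=\{(\tau,\eps)\text{ separated, with }\Re T_0>0\text{ or }\eps=0\}
\]
therefore retracts onto its convex slice $\eps=0$, and is contractible.

\smallskip\noindent(M3) We have $\alpha_j=O(|\eps|^2/\min|t|^2)$, the minimum being taken on the line midway between $\tau_j$ and $\tau_{j+1}$. So the mirror map has a holomorphic inverse close to the identity in two regimes. In the first, $\Re T_1,\dots,\Re T_{N-1}$ are bounded below by a positive constant, $\Re T_0$ is large, and $\tau-\de=O(e^{-\Re T_0})$. In the second, $\de$ is bounded, its real gaps are at least $\varrho$, $|\eps|$ is below a high power of $\varrho$, and $\tau-\de=O(|\eps|^2\varrho^{-2N})$. Since $\tau-\de$ is always bounded, there is no other preimage when all the $\Re T_j$ are large.

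\subsection{The Nekrasov--Shatashvili free energy}

Put $X_k=e^{2\pi\de_k/\om_2}$ and $T_{kl}=T_k+\dots+T_{l-1}$. Let $Z=\sum_n\z^nZ_n(X;p,q_2)$ be Nekrasov's $K$-theoretic partition function of pure $U(N)$ gauge theory, recalled in \eqref{Zn}. Take $\z=(-1)^Np^{N/2}\eps^2$, and let $W=\lim_{\eta\to0}\eta\log Z$ at $q_2=e^{-\eta}$, coefficient by coefficient. Define
\begin{align*}
F^{\rm pert}&=\frac1\hbar\sum_{k<l}\Big[\frac{T_{kl}^3}6+\frac{T_NT_{kl}^2}{2N}-\Big(\frac{\pi^2}3+\frac{\hbar^2}{12}\Big)T_{kl}\Big],&
F^{\rm BPS}&=-\sum_{k<l}\sum_{n\ge1}\frac{\cot(n\hbar/2)}{n^2}e^{-nT_{kl}}-\i W .
\end{align*}
Let $D_k=X_{k+1}\partial_{X_{k+1}}-X_k\partial_{X_k}$ at fixed $\eps$. Equivalently $D_k=\sum_jC_{kj}\partial_{T_j}$, with $C$ the Cartan matrix of $SU(N)$. By Appendix \ref{AA}, there is a formal expansion
\[
\Pi_k(T;\hbar):=D_kF^{\rm BPS}=\sum_{d\in\N^N}a_{k,d}(\hbar)\,e^{-d\cdot T},\qquad T=(T_0,\dots,T_{N-1}),
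\]
whose coefficients are rational in $p^{1/2}$. The conditions of Hatsuda and Mari\~no are
\begin{equation}\label{HM}
D_kF^{\rm pert}+\Pi_k(T;\hbar)+\Pi_k\Big(\frac{2\pi T}\hbar;\frac{4\pi^2}\hbar\Big)=2\pi\Big(n_k+\frac12\Big),\qquad k=1,\dots,N-1 .
\end{equation}
Their parameter $R$ is $\eps^{1/N}$, and the sign $(-1)^N$ in $\z$ is their $B$-field. We call a term $e^{-d\cdot T}$ of the first series and a term $e^{-\tilde d\cdot T/b}$ of the second \emph{paired} if $\max_j|d_j-\tilde d_j/b|\le\frac14\min(1,1/b)$. A term has at most one partner.

\subsection{The results}

\begin{thm}\label{T1}
At every level, $t$ and $\tilde t$ are Harnack, $\de=\tilde\de$, and $q$ is unique up to a constant factor. The levels are in bijection with $n\in\N^{N-1}$. The level $n$ is continuous in $(\om_1,\om_2,\ka)$, real-analytic in $\ka\in\R$, and characterised by
\begin{equation}\label{lab}
\lim_{\ka\to+\infty}\frac{N\ka}{\om_1\om_2}(\de_{k+1}-\de_k)=n_k+1 .
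\end{equation}
\end{thm}

We call $b$ \emph{Diophantine} if $\operatorname{dist}(nb,\Z)\ge cn^{-a}$ for some $c,a>0$ and all $n\ge1$. Almost every $b$ is Diophantine, and then so is $1/b$.

\begin{thm}\label{T2}
{\rm(a)} For $(\om_1,\om_2,\ka)$ in any compact set, there is $T_*$ such that the following holds for real $T_1,\dots,T_{N-1}\ge T_*$. Once paired terms are added together, the series in \eqref{HM} has no poles in $\hbar$ and converges absolutely and uniformly. A point $T$ solves \eqref{HM} for $n\in\Z^{N-1}$ if and only if $n\in\N^{N-1}$ and $T$ is the mirror image of the level $n$.

{\rm(b)} Let $b$ be Diophantine. The series $\Pi_k$ converges for large $T$. Composed with the mirror map, it extends analytically to all Harnack $(t,\eps)$ with $T_0>0$. Suppose that $N$ is even or $\ka\ge0$, so that $T_0>0$ always holds. For $n\in\N^{N-1}$, the level $n$ is the only Harnack pair $(t,\tilde t)$ which solves $\de=\tilde\de$ and \eqref{HM}. For other $n\in\Z^{N-1}$ there is no solution.
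\end{thm}

The scope of these statements is as follows.
\begin{itemize}
\item[i)] Part (a) includes rational $b$, and in particular $\hbar=2\pi$. Part (b) includes the ground state. Neither assumes that the $\de_k$ are distinct; this is proved.
\item[ii)] Two families of low-lying levels are reached only through Theorem \ref{T1}. For non-Diophantine $b$, they are limits of solutions of \eqref{HM}. For odd $N$ and $\ka<0$, they are analytic continuations in $\ka$ of the levels at $\ka\ge0$.
\item[iii)] As in \cite{BKP}, the spectrum is defined by the Baxter equations. We do not prove that separation of variables gives all the eigenfunctions of the $N$-particle Hamiltonians.
\end{itemize}
Both theorems are symmetric in $\om_1,\om_2$. We may therefore assume $\om_1<2\om_2$ from now on.

\section{Spectrum of the Baxter equations}\label{S3}

\subsection{Reality of the levels}

The first lemma does not use $\om_1<2\om_2$, so it also applies to \eqref{B2}.

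\begin{lem}\label{L3}
Let $q\ne0$ be an entire solution of \eqref{B1} and \eqref{gr}, with $H_1,\dots,H_{N-1}\in\C$.
\begin{itemize}
\item[\rm(a)] The polynomial $t$ is Harnack.
\item[\rm(b)] At neither end of the strip $|y|\le\om_1$ can \eqref{gr} be improved by a factor $e^{-a|x|}$ with $a>\pi/\om_1$.
\item[\rm(c)] The functions $q(\la)$ and $q(\la+\i\om_1)$ have no common zero. The solution $q$ is unique up to a factor, and can be taken real on $\R$.
\end{itemize}
\end{lem}

\begin{proof}
Write \eqref{B1} as $Bq=0$. Put $e_m(\la)=e^{2\pi m\la/\om_1}$ and $I=\{1-\frac N2,2-\frac N2,\dots,\frac N2-1\}$. For $m\in I$, and for $f,h$ obeying \eqref{gr} up to polynomial factors, a shift of contours gives
\begin{equation}\label{sym}
\int_\R e_m\,f\,Bh=\int_\R e_m\,h\,Bf .
\end{equation}
By Andr\'eief's identity, all minors of the matrix
\[
G_{ml}=\int_\R e_m(\la)e^{2\pi l\la/\om_2}|q(\la)|^2\dd\la,\qquad m,l\in I,
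\]
are positive. Taking $h=q$ and $f(\la)=\overline{q(\bar\la)}$ in \eqref{sym} gives $\int e_m(t-\bar t)|q|^2=0$ for $m\in I$. As $G$ is invertible, $t$ is real. Next, shift the two terms on the right of \eqref{B1} by half a period and use Plancherel's theorem:
\begin{equation}\label{mom}
(-1)^{\frac N2-m}\int e_m\,t\,|q|^2=\eps\sum_\pm\int e_m(\la)\,|q(\la\pm\tfrac{\i\om_1}2)|^2\dd\la>2\eps\int e_m|q|^2 .
\end{equation}

We use the classical rule of signs \cite{Ka} in the following form. Let $f$ be real and positive near $+\infty$, with sign changes at $y_1,\dots,y_\nu$. Then $(-1)^{N/2-m}\int e_mf|q|^2\ge0$ cannot hold for $\nu+1$ consecutive values of $m$ ending at $m_0=\frac N2\pm1$. Indeed, $e_{m_0-\nu}\prod_i(e_1-e_1(y_i))$ has the sign of $f$. Expanded in $e_{m_0},\dots,e_{m_0-\nu}$, it has alternating coefficients. Its integral against $f|q|^2$ would thus be both positive and non-positive.

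(a) Let $f=\operatorname{sgn}(t)\max(|t|-2\eps,0)$. Since $\pm f\ge\pm t-2\eps$, \eqref{mom} gives the above inequalities for all $m\in I$. So $f$ has more than $N-2$ sign changes, and by parity it has $N$.

(b) Improved decay at $+\infty$ extends \eqref{mom} up to $m=\frac N2+1$. This contradicts the rule of signs for $f=t$. The reflection $\la\mapsto-\la$ handles the other end.

(c) A common zero $\la_0$ makes $q$ vanish on $\la_0+\i\om_1\Z$. Then $q/(e_1-e_1(\la_0))$ contradicts (b). The Wronskian of two solutions is $\i\om_1$-periodic up to sign, and tends to $0$ at both ends of a period strip. It therefore vanishes. If the two solutions were independent, some non-zero combination would vanish at a generic $\la_0$ and at $\la_0+\i\om_1$, which was just excluded.
\end{proof}

\subsection{A rewriting in terms of linear integral equations}

Let $\tau$ be close to a real point with distinct coordinates. With the function $\gamma$ of Appendix \ref{AB}, set
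\begin{equation}\label{f}
f_\pm(\la)=g^{\pm\i N\la}\prod_k\gamma\big(\pm(\la-\tau_k)\big),\qquad\text{so that}\qquad\eps\sg^{\mp1}f_\pm(\la\pm\i\om_1)=t(\la)f_\pm(\la).
\end{equation}
Let $y_0=\om_1/4$. Given a solution of \eqref{B1} and \eqref{gr}, the function $u_\pm(\la)=(q/f_\pm)(\la\pm\i\om_1)$ is holomorphic and bounded for $y_0-\om_1\le\pm\Im\la\le y_0$. Equation \eqref{B1} reads
\begin{equation}\label{qu}
q=f_+u_++f_-u_- .
\end{equation}
On $\Im\la=\pm y_0$, this says that $u_\pm(\la)-u_\pm(\la\mp\i\om_1)=-(f_\mp u_\mp/f_\pm)(\la)$. By Liouville's theorem, there are constants $A_\pm$ with
\begin{equation}\label{IE}
u_\pm(\la)=A_\pm\pm\frac1{\i\om_1}\int_{\R\pm\i y_0}\frac{f_\mp(\mu)}{f_\pm(\mu)}\,\frac{u_\mp(\mu)\,\dd\mu}{e^{2\pi(\mu-\la)/\om_1}-1}.
\end{equation}
Regularity of \eqref{qu} at the roots requires
\begin{equation}\label{res}
u_+(\tau_k)\Res_{\tau_k}f_++u_-(\tau_k)\Res_{\tau_k}f_-=0,\qquad k=1,\dots,N .
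\end{equation}
Conversely, take a bounded solution of \eqref{IE} and \eqref{res}. Define $q$ by \eqref{qu} for $|\Im\la|<y_0$, and as $f_\pm(\la)u_\pm(\la\mp\i\om_1)$ on the two adjacent strips. The pieces match, and \eqref{B1} extends $q$ to an entire solution obeying \eqref{gr}.

Write \eqref{IE} as $u=A+\mathcal Ku$, with $u_\pm$ bounded and continuous on $\R\mp\i y_0$. On the contours, $f_\mp/f_\pm=O(\eps^{1/2}e^{-N\pi|\Re\mu|/\om_2})$. So $\mathcal K$ is compact, of norm $O(\eps^{1/2})$ for bounded $\tau$, analytic in $(\tau,\ka)$ and continuous in the periods. Thus \eqref{IE}--\eqref{res} is a Fredholm system of index $2-N$ for $(u,A)$.

\begin{lem}\label{L4}
Every entire solution $q\neq0$ of \eqref{B1} and \eqref{gr} solves \eqref{B2} for a unique $\tilde t$.
\end{lem}

\begin{proof}
Take $q$ real. By \eqref{IE}, $u_+$ and $u_-$ have limits at each end, and these are complex conjugate. If they vanished at one end, iterating \eqref{IE} would give $u_\pm=O(e^{-a|x|})$ there for every $a<2\pi/\om_1$, against Lemma \ref{L3}(b). Using \eqref{B1} to move upwards, we see that $q/f_+$ has non-zero limits at both ends of every strip $y_0\le\Im\la\le Y$.

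By \eqref{B1}, the function $q(\la)q(\la+\i\Omega)-\sg^2q(\la+\i\om_1)q(\la+\i\om_2)$ is $\i\om_1$-periodic. By \eqref{gr}, it is bounded for $-\Omega\le\Im\la\le0$, so it is constant. Let $\hat q(\la)=\sg q(\la-\i\om_2)+\sg^{-1}q(\la+\i\om_2)$. Comparing the values of the constant at $\la$ and $\la-\i\om_2$ gives
\[
\hat q(\la+\i\om_1)\,q(\la)=(-1)^N\hat q(\la)\,q(\la+\i\om_1).
\]
So $\tilde t=\tilde\eps\hat q/q$ is $\i\om_1$-periodic up to the sign $(-1)^N$, and it is entire by Lemma \ref{L3}(c). At both ends of a period strip it is asymptotic to $\tilde\eps\sg^{-1}f_+(\la+\i\om_2)/f_+(\la)=\prod_k2\sinh\frac{\pi}{\om_1}(\la-\tau_k)$. Hence it has the required form.
\end{proof}

\subsection{Labelling of the levels}

\begin{prop}\label{P5}
The levels are in bijection with $n\in\N^{N-1}$. The level $n$ is continuous in the parameters, real-analytic in $\ka\in\R$, and characterised by \eqref{lab}. Along it, $0<\eps\,\partial_\eps H_j<H_j$ for $1\le j<N$.
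\end{prop}

\begin{proof}
\emph{Local continuation.} Add $\tau$ to the unknowns in \eqref{IE}--\eqref{res}. The linearisation at a level has index $1$. An element of its kernel gives $Bq'+t'q=0$, where $t'$ is the variation of $t$. By \eqref{sym}, $\int e_mt'q^2=0$ for $m\in I$, so $t'=0$. Then $q'\in\C q$ by Lemma \ref{L3}(c). The kernel is thus one-dimensional, and the linearisation is onto. By the implicit function theorem and Lemmas \ref{L3} and \ref{L4}, the nearby levels form a single graph, continuous in the periods and analytic in $\ka$.

\emph{Global continuation.} Let a dot denote $\eps\partial_\eps$. Differentiating \eqref{B1} and using \eqref{sym} gives $\int e_m(t-\dot t)q^2=0$ for $m\in I$. By the rule of signs, $t-\dot t$ has $N$ real roots, so $H_j-\dot H_j>0$. By \eqref{mom}, the moments of $\dot t$ alternate in sign. The entries of $G^{-1}$ have checkerboard signs, so $\dot H_j>0$. Thus $\tau$ stays bounded whenever $\ka$ is bounded below. At a finite value of $\ka$, a limit of Harnack polynomials has simple roots, and the limiting Fredholm system still has a non-zero solution. Hence each level continues to all $\ka\in\R$.

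\emph{Weak coupling.} Let $\tau$ be real and bounded, and $\ka$ large. For real $q$ we can normalise $A_\pm=e^{\pm\i\alpha}$. Then $2\arg u_+(\la)=2\alpha+\beta(\la;\tau,\alpha)$ on $\R$, where $\beta$ and its first derivatives are $O(\eps^{1/2})$. With $\chi$ as in Appendix \ref{AB}, \eqref{res} becomes
\[
\frac{2\pi N\ka}{\om_1\om_2}\tau_k+\sum_l\chi(\tau_k-\tau_l)-2\alpha-\beta(\tau_k;\tau,\alpha)=(N+1)\pi+2\pi m_k,\qquad m_k\in\Z .
\]
Put $n_k+1=m_{k+1}-m_k$. Subtracting consecutive equations gives
\[
\Big(\frac{N\ka}{\om_1\om_2}+O(1)\Big)(\tau_{k+1}-\tau_k)=n_k+1 ,
\]
so the roots are increasing exactly when $n\in\N^{N-1}$. The mean of the $N$ equations expresses $\alpha$, and the remaining ones express $\tau$, as a contraction. For given $m$ and large $\ka$ there is therefore exactly one solution. Adding $1$ to all the $m_k$ only changes the sign of $q$. The vector $n$ is constant along a level and locally constant in the periods. Finally, $\de-\tau$ is exponentially small by (M3), which gives \eqref{lab}.
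\end{proof}

\section{Solution of the Baxter equations at Diophantine $b$}\label{S4}

Throughout this section $b$ is Diophantine and the parameters may be complex. The construction has three steps:
\begin{itemize}
\item[i)] we find a decaying solution of \eqref{rec} at each $\la=\de_k$;
\item[ii)] we use these solutions as residues of two functions $v_\pm$;
\item[iii)] we multiply by the dual functions and ask that the poles cancel.
\end{itemize}

\subsection{The Floquet vectors}

\begin{lem}\label{L6}
Let $(\tau,\eps)\in\U$. At $\la=\de_k$, the recurrence \eqref{rec} has an exponentially decaying solution $(c_{k,n})_{n\in\Z}\neq0$, unique up to a factor. Locally on $\U$ it can be chosen holomorphic, with uniform decay. At $\eps=0$ it is supported at $n=0$.
\end{lem}

\begin{proof}
\emph{Hyperbolicity.} We use the following theorem of Avila \cite{Av}. For an analytic $SL(2,\C)$ cocycle over an irrational rotation, the Lyapunov exponent is a convex, piecewise affine function of the imaginary shift of the phase. Wherever it is positive and affine, the cocycle is uniformly hyperbolic.

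For \eqref{rec} with $\eps\ne0$, convexity shows that the exponent is at least $L>0$. Consider an interval where it is affine. The unstable line there is unique, so its multiplier can be chosen to change by $(-1)^N$ under $\la\mapsto\la+\i\om_2$. The slope is given by the winding of this multiplier, so it lies in $\frac{2\pi}{\om_2}(\frac N2+\Z)$. No slope strictly between those of $\ell_{k-1}$ and $\ell_k$ is therefore possible. Hence the exponent equals $L$, and \eqref{rec} is uniformly hyperbolic for $\Re\la\notin\{\Re\de_k\}$.

Let $S$ be the shift by $\i\om_1$. On such a line, the Green function gives an inverse $\sum_nG_n(\la)S^n$ of $t-\eps(S+S^{-1})$. The $G_n$ are holomorphic, and are $O(e^{-a|n|})$ for every $a<L(\Re\la)$. Near $\eps=0$ the same inverse is given by a Neumann series.

\emph{Duality.} Let $z=e^{2\pi\la/\om_2}$, let $\nu\in\{0,\frac12\}$ be congruent to $N/2$ modulo $1$, and let $w=z^\nu S$. Then $wz=pzw$, and
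\[
\hat B:=z^\nu\big(t-\eps(S+S^{-1})\big)=z^\nu t-\eps w-\eps p^{-\nu}z^{2\nu}w^{-1}
\]
is a Laurent polynomial in $z$ and $w$. It has order $N$ in $z$, with constant extreme coefficients. Its inverse is a Laurent series in $z,w$, absolutely convergent at $|z|=r=e^{2\pi x/\om_2}$ and $|\log(|w|/r^\nu)|<L(x)$, for $x\notin\{\Re\de_k\}$.

Let $z$ and $w$ act on sequences by $(zV)_j=V_{j+1}$ and $(wV)_j=w_0p^{-j}V_j$. Then $\hat BV=0$ is an $N$-dimensional cocycle over $w_0\mapsto w_0/p$, and $\hat B$ is invertible on the sequences which are $O(r^j)$. Invertibility implies an exponential dichotomy at rate $r$ \cite[Theorem 7.6.5]{He}. Its projections are read off from $\hat B^{-1}$, so they are holomorphic in $w_0$ and in the parameters. Their rank is locally constant. Deforming to $\eps=0$ inside $\U$, we find that the stable space has dimension $j$ when $\Re\de_j<x<\Re\de_{j+1}$.

Take $x$ slightly above and slightly below $\Re\de_k$. The stable space of the first dichotomy meets the unstable space of the second in an invariant line. This line is holomorphic in $w_0$ near the circle $|w_0|=|X_k|^\nu$. Choose a holomorphic frame for it, with multiplier $\mu(w_0)$. The two values of $x$ are arbitrarily close to $\Re\de_k$, so the mean of $\log|\mu|$ is $\log|X_k|$ on all nearby circles. Hence $\mu$ has winding number zero. As $b$ is Diophantine, Fourier series give
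\[
\mu(w_0)=z_0\,h(w_0/p)/h(w_0),\qquad z_0=e^{2\pi\de'/\om_2},\quad\Re\de'=\Re\de_k ,
\]
with $h$ holomorphic and without zeros. We obtain solutions $V_j=z_0^jU(w_0p^{-j})$, where $U(w)=\sum_nU_nw^{-n}\not\equiv0$ is holomorphic near the circle. Then $c_n=z_0^{-\nu n}p^{-\nu n(n-1)/2}U_n$ decays exponentially and solves \eqref{rec} at $\la=\de'$.

All choices can be made locally holomorphic in the parameters, and they fix $\de'$ modulo $\i\om_1\Z+\i\om_2\Z$. The function $\de'-\de_k$ has zero real part, so its class is constant on $\U$. This class vanishes at $\eps=0$, so we can take $\de'=\de_k$. Uniqueness holds because two decaying solutions have zero Wronskian.
\end{proof}

\subsection{The functions $v_\pm$}

From now on $f_\pm$ is defined by \eqref{f} with $\tau$ replaced by $\de$. If $v_\pm$ is $\i\om_2$-periodic, then $f_\pm v_\pm$ solves \eqref{B1} exactly when
\begin{equation}\label{V}
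t(\la)v_\pm(\la)=t_\de(\la)v_\pm(\la\pm\i\om_1)+\frac{\eps^2v_\pm(\la\mp\i\om_1)}{t_\de(\la\mp\i\om_1)} .
\end{equation}
For given $k$, write $s_m=t_\de(\de_k+\i m\om_1)$ and $s'=t'_\de(\de_k)$. Let $\zeta(\la)=\frac\pi{\om_2}(1+\coth\frac{\pi\la}{\om_2})$. We look for
\begin{equation}\label{v}
v_\pm(\la)=a_0^\pm+\sum_{k=1}^Na_k^\pm\sum_{m\ge1}\frac{\eps^mc_{k,\pm m}}{s_{\pm1}\cdots s_{\pm(m-1)}}\,\zeta(\la-\de_k\mp\i m\om_1).
\end{equation}
The coefficients decay exponentially, locally uniformly on $\U$. Indeed, the identity
\[
\sum_m\frac{z^m}{(1-p)\cdots(1-p^m)}=\exp\sum_n\frac{z^n}{n(1-p^n)}
\]
shows that $\prod_{j\le m}|1-p^j|\ge e^{-o(m)}$. Equidistribution applied to the other factors of $t_\de$ then gives $|s_{\pm1}\cdots s_{\pm m}\eps^{-m}|\ge e^{mL(\Re\de_k)-o(m)}$. So \eqref{v} is holomorphic off the lines $\Re\la=\Re\de_k$. It also converges at $\de_k\mp\i m\om_1$ for $m\ge0$, with values polynomially bounded in $m$.

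\begin{lem}\label{L7}
On $\U$, equation \eqref{V} has a unique solution \eqref{v} with $a_0^\pm=1$ and
\begin{equation}\label{val}
\eps^mv_\pm(\de_k\mp\i m\om_1)=a_k^\pm c_{k,\mp m}\,s's_{\mp1}\cdots s_{\mp m},\qquad m\ge0 .
\end{equation}
No $a_k^\pm$ vanishes. The relation $e^{-\i\psi_k}=a_k^+/a_k^-$, with $\psi_k=0$ at $\eps=0$, defines a holomorphic function $\psi_k$ on $\U$. For $\Re\la<\Re\de_1$,
\begin{equation}\label{Wr}
v_+(\la+\i\om_1)v_-(\la)=1+\frac{\eps^2v_+(\la)v_-(\la+\i\om_1)}{t_\de(\la)t_\de(\la+\i\om_1)} .
\end{equation}
\end{lem}

\begin{proof}
We treat the upper sign and drop it. Let $E$ be the left side of \eqref{V} minus the right side. Expand $E$ in partial fractions, which converge by the Diophantine condition. By \eqref{rec}, its residues at $\de_k+\i m\om_1$ vanish for $m\ge2$. Those at $m=1$ vanish if
\begin{equation}\label{lin}
v(\de_k)=a_kc_{k,0}s',\qquad k=1,\dots,N .
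\end{equation}
In that case $E$ is a combination of the $e^{2\pi l\la/\om_2}$ with $l\in I$, because $t$ and $t_\de$ have the same extreme coefficients. So \eqref{lin} and $E=0$ form a finite linear system for $(a_0,\dots,a_N)$, with holomorphic coefficients.

Assume \eqref{lin}. Put $y_n=a_kc_{k,n}$ for $n\ge0$, and $y_{-m}=\eps^mv(\de_k-\i m\om_1)/(s's_{-1}\cdots s_{-m})$. This sequence decays. It solves \eqref{rec} at $\de_k$ up to the source $\eps^mE(\de_k-\i m\om_1)/(s's_{-1}\cdots s_{-m})$ at $n=-m\le0$. If $E=0$, we get \eqref{val}. In general, summing against $c_{k,n}$ gives
\[
\sum_{m\ge0}\frac{c_{k,-m}\,\eps^m}{s_{-1}\cdots s_{-m}}\,E(\de_k-\i m\om_1)=0 .
\]
For small $\eps$, we can solve \eqref{lin} with $a_0=1$. The last identity then says that $E(\de_k)=O(\eps)\|E\|$ for all $k$, which forces $E=0$. So the linear system has a non-zero solution on an open subset of $\U$. This is a condition on minors, and it extends to the connected set $\U$.

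Let $\eps\neq0$ and suppose $a_k=0$ for some $k\ge1$. Then $v$ is holomorphic across the $k$-th line, and by \eqref{val} it vanishes on a dense subset of that line. So $v=0$ on the two adjacent strips. The residues on the neighbouring lines are horizontal limits of $(\la-\text{pole})\,v(\la)$, so they vanish too. By induction all the $a_l$ are zero. Thus the solution space is a line, and on it $a_1,\dots,a_N\neq0$. The same argument shows that $v$ vanishes identically on no strip. If $v$ starts with $z^n$ as $\Re\la\to-\infty$, then \eqref{V} gives $p^n=1$. Hence $n=0$ and $a_0\ne0$. These conclusions are immediate at $\eps=0$. As $\U$ is contractible, $\psi_k$ is well defined.

Finally, move the last term of \eqref{Wr} to the left. By \eqref{V}, the resulting expression is periodic under both $\i\om_1$ and $\i\om_2$. It is therefore constant, and its limit at $-\infty$ is $1$.
\end{proof}

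\subsection{The solutions $q_\pm$ and the Bethe equations}

Suppose that $(\tau,\eps)\in\U$ and $(\tilde\tau,\tilde\eps)\in\tilde\U$ have the same mirror image $\de$. Off the lines $\Re\la=\Re\de_k$, the functions
\[
q_\pm=f_\pm v_\pm\tilde v_\pm
\]
solve both \eqref{B1} and \eqref{B2}. Put
\begin{equation}\label{phi}
\varphi_k=\frac{2\pi N\ka}{\om_1\om_2}\de_k+\sum_l\chi(\de_k-\de_l)+\psi_k+\tilde\psi_k,\qquad\xi_k=(-1)^Ne^{-\i\varphi_k}.
\end{equation}

\begin{lem}\label{L8}
The function $q_+-\xi_kq_-$ extends holomorphically across the $k$-th line. If $C_+q_++C_-q_-$ is locally bounded as $\la$ approaches that line from one side, then $C_+\xi_k+C_-=0$.
\end{lem}

\begin{proof}
Multiply out the series for $v_\pm$ and $\tilde v_\pm$, and fix a small rectangle meeting the line. The term with indices $(m,m')$ has a bounded number of poles there, all on the lattice $\de_k+\i\om_1\Z+\i\om_2\Z$. They are simple, because a pole common to the two $\zeta$ factors is a zero of $f_\pm$. The Diophantine condition bounds their mutual distances below by a negative power of $m+m'$. Hence the residues and the holomorphic part of this term, without its coefficient, are polynomially bounded in $m+m'$. The coefficients decay exponentially, so in the rectangle
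\[
q_\pm(\la)=\text{holomorphic}+\sum_{n,m}\frac{\rho^\pm_{nm}}{\la-\de_k-\i n\om_1-\i m\om_2},\qquad\sum|\rho^\pm_{nm}|<\infty .
\]
By dominated convergence, each residue is a horizontal limit of $(\la-\text{pole})\,q_\pm(\la)$, from either side.

The arrays $\rho^\pm$ thus obey the recurrences \eqref{B1} in $n$ and \eqref{B2} in $m$. They are determined by their four values at $n,m\in\{0,\mp1\}$, where the pole comes from $f_\pm$ alone. Formulas \eqref{f} and \eqref{val} give
\[
\rho^\pm_{nm}=\big(a_k^\pm\tilde a_k^\pm s'\tilde s'\Res_{\de_k}f_\pm\big)\,(-1)^{Nnm}\sg^{n+m}c_{k,n}\tilde c_{k,m}
\]
at these four points. The right side obeys both recurrences, so the formula holds everywhere. Hence $\rho^+=\xi_k\rho^-\ne0$.
\end{proof}

\begin{prop}\label{P9}
Let $t,\tilde t$ be Harnack, with $T_0>0$ for $t$. Then $(t,\tilde t)$ is a level if and only if $\de=\tilde\de$ and $\varphi_{k+1}-\varphi_k\in2\pi\Z$ for $1\le k<N$.
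\end{prop}

\begin{proof}
If the conditions hold, $q_+-\xi_1q_-$ is entire by Lemma \ref{L8}. It obeys \eqref{gr}, because $v_\pm$ and $\tilde v_\pm$ are bounded at both ends.

Conversely, let $q$ define a level. Consider a strip between consecutive lines $\Re\la=\de_k$, or one of the two outer half-planes. On a vertical line in it, equidistribution gives
\[
|f_\pm(x+\i y)|=\exp\{\pm yL(x)/\om_1+o(y)\}.
\]
So $f_+v_+$ and $f_-v_-$ are independent solutions of \eqref{B1}, and $q=P_+f_+v_++P_-f_-v_-$ with $\i\om_1$-periodic meromorphic $P_\pm$, not both zero. Insert this into \eqref{B2} and divide by $\tilde t_\de$. We get a vanishing combination of $f_+v_+$ and $f_-v_-$ with $\i\om_1$-periodic coefficients. Hence $f_+P_+$ and $f_-P_-$ each solve \eqref{B2}.

Take a gap line of $\tilde t$ of index $j$ inside the strip, avoiding the poles of $P_\pm$. On it, one of these two solutions is non-zero and decays in one direction at rate $L(x)/\om_1$. By the dual of (M1), this rate is $\tilde\ell_j(x)/\om_2$. The equality holds on an interval of $x$, and comparing slopes and intercepts gives $\de_1+\dots+\de_j=\tilde\de_1+\dots+\tilde\de_j$. So $\de=\tilde\de$, and $(\tilde\tau,\tilde\eps)\in\tilde\U$.

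The solutions $f_\pm P_\pm$ and $f_\pm\tilde v_\pm$ of \eqref{B2} decay in the same direction, so their Wronskian vanishes. Thus $P_\pm/\tilde v_\pm$ has both periods and is constant. On the strip between $\de_k$ and $\de_{k+1}$ we therefore have $q=C_+q_++C_-q_-$. Lemma \ref{L8}, applied at both edges, gives $\xi_k=\xi_{k+1}$.
\end{proof}

Appendix \ref{AA} shows that, at fixed $\de$, the Taylor series of $\psi_{k+1}-\psi_k$ in $\eps$ is $-\i D_kW$. In the first regime of (M3), this function is holomorphic in a disc in $\eps$. Cauchy's estimates on a torus in the variables $e^{-T_j}$ then show that its expansion in $e^{-d\cdot T}$ converges absolutely there. The remaining part of $\Pi_k$ converges whenever $\Re T_1,\dots,\Re T_{N-1}>0$. So $\Pi_k$ extends holomorphically to $\U$. Inserting \eqref{chi} into \eqref{phi}, we obtain
\begin{equation}\label{id}
\varphi_{k+1}-\varphi_k=\pi+D_kF^{\rm pert}+\Pi_k(T;\hbar)+\Pi_k(T/b;4\pi^2/\hbar).
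\end{equation}
The term $\pi$ comes from the constant $\pi/2$ in \eqref{chi}.

\section{The quantisation conditions for all $\hbar$}\label{S5}

\subsection{A uniform estimate}

The bounds of Section \ref{S4} depend on the Diophantine constants of $b$. The next bound, on the sum $\theta_k=\psi_k+\tilde\psi_k$, does not.

\begin{lem}\label{L10}
Fix $M$ and a compact set of periods with $\om_1<2\om_2$. There are $c,\ka_0>0$ with the following property. Let $b$ be Diophantine, and let
\[
|\de_k|\le M,\qquad|\Im\ka|\le M,\qquad\Re\ka\ge\ka_0,\qquad\Re(\de_{k+1}-\de_k)\ge\varrho:=(\Re\ka)^{-2}.
\]
Let $\tau,\tilde\tau$ be given by {\rm(M3)}. Then $|\theta_k|\le e^{-c\Re\ka}$.
\end{lem}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(e^{-c\Re\ka})$ for some $c>0$, uniformly in the data. Powers of $\varrho$ do not affect this, and $\tau-\de$ is negligible. At fixed $\de$ and $b$, $\theta_k\to0$ as $\Re\ka\to\infty$. By continuity in $\Re\ka$, it suffices to prove the bound assuming that $|\theta_k|\le1$ for all $k$.

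Let $U_\pm=v_\pm\tilde v_\pm$, and let $\mathcal O$ be the region where $|\Re(\la-\de_k)|\ge\varrho/4$ for all $k$. Every vertical line in $\mathcal O$ is a gap line, and $f_+v_+$ decays downwards on it. Hence $U_+(\la+\i\om_1)/U_+(\la)=\m/t_\de$. This ratio differs from $1$ by a negligible multiple of $e^{-2\pi|\Re\la|/\om_2}$. The mirror statement holds for $U_-$.

Near the $k$-th line, set $F=q_+-\xi_kq_-$, $w_+=F/f_+$ and $w_-=-F/(\xi_kf_-)$. By Lemma \ref{L8}, $w_\pm$ is holomorphic on the rectangle
\[
|\Re(\la-\de_k)|\le\varrho/2,\qquad y_0/2\le\pm\Im(\la-\de_k)\le3y_0/2+\om_1 .
\]
Let $\mathcal M$ be the supremum of all the $|w_\pm|$ on their rectangles, and of $|U_\pm|$ on $\mathcal O\cap\{|\Im\la|\le M+2\om_1\}$. Put $R=\xi_kf_-/f_+$, so that $R(\de_k)=e^{-\i\theta_k}$. Up to powers of $\varrho$, $|R|$ is $|\eps|^{2\Im(\la-\de_k)/\om_1}$ at distance at least $\varrho/4$ from its zeros and poles. Where a rectangle meets $\mathcal O$,
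\[
w_+=U_+-RU_-,\qquad w_-=U_--R^{-1}U_+ ,
\]
so $w_\pm-U_\pm$ is a negligible multiple of $\mathcal M$. Equation \eqref{B1} for $F$ reads
\begin{equation}\label{ww}
(t/t_\de)(\la)\,w_+(\la)=w_+(\la+\i\om_1)-R(\la)\,w_-(\la-\i\om_1).
\end{equation}
Thus $w_+(\la+\i\om_1)-w_+(\la)$ is a negligible multiple of $\mathcal M$ for $y_0/2\le\Im(\la-\de_k)\le3y_0/2$. The same holds for $w_-$ in the mirror range.

Patch $U_+$ and the functions $w_+$ into a smooth function $\mathcal W$ on $\C/\i\om_1\Z$, using a partition of unity with gradients $O(1/\varrho)$. Each piece differs from $\mathcal W$ by a negligible multiple of $\mathcal M$. The derivative $\bar\partial\mathcal W$ is also such a multiple, and it decays exponentially at both ends. The function $\mathcal W$ is bounded and tends to $1$ at $-\infty$. The Cauchy--Pompeiu formula, with the kernel of \eqref{IE}, shows that $\mathcal W-1$ is a negligible multiple of $\mathcal M$. The same argument applies to the minus sign. Hence $\mathcal M\le2$, and $w_\pm-1$ is negligible.

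Finally, the left side of \eqref{ww} equals $tF/(t_\de f_+)$, and $t_\de f_+$ is holomorphic and non-zero near $\de_k$. So it vanishes at $\tau_k$, which gives $R(\tau_k)=w_+(\tau_k+\i\om_1)/w_-(\tau_k-\i\om_1)$. Therefore $e^{-\i\theta_k}-1$ is negligible, and so is $\theta_k$.
\end{proof}

\subsection{The quantum numbers}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L3} and Proposition \ref{P5}, only $\de=\tilde\de$ remains. Proposition \ref{P9} gives it for Diophantine $b$ and $\ka\ge0$. It extends to all $b$ by continuity, and to all $\ka$ by analyticity.
\end{proof}

\begin{lem}\label{L11}
Let $b$ be Diophantine. The level $n$ satisfies \eqref{HM} if $N$ is even, if $\ka\ge0$, or if its $T_0$ exceeds a constant depending only on $N$.
\end{lem}

\begin{proof}
We first check that $T_0$ stays positive when $\ka$ increases. In the first two cases this is (M1). For $N=2j+1$, the bound on the $\alpha_i$ gives $T_0=\log(H_jH_{j+1}/\eps^2)+O(1)$, and the logarithm increases with $\ka$ by Proposition \ref{P5}.

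By Proposition \ref{P9}, $\varphi_{k+1}-\varphi_k$ lies in $2\pi\Z$. It is continuous in $\ka$, so it is constant. Let $\ka\to\infty$. By \eqref{lab}, $\de\to0$ with gaps of order $1/\ka$. Since $|t(\de_k)|\le2\eps$, interpolation at the nodes $\de_k$ shows that $\tau-\de$ is exponentially small, and likewise $\tilde\tau-\de$. So Lemma \ref{L10} applies, and \eqref{phi} gives $\varphi_{k+1}-\varphi_k\to2\pi(n_k+1)$. Now use \eqref{id}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
The analytic continuation was obtained at the end of Section \ref{S4}. The level $n$ solves the system by Lemma \ref{L11}. Conversely, any solution is a level by \eqref{id} and Proposition \ref{P9}, and Lemma \ref{L11} identifies its label with $n$.
\end{proof}

\subsection{Cancellation of the poles}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Fix $k$, and write $a_d=a_{k,d}(\hbar)$ and $\tilde a_{\tilde d}=a_{k,\tilde d}(4\pi^2/\hbar)$. For Diophantine $b$, consider
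\[
\Sigma(T)=\sum_da_de^{-d\cdot T}+\sum_{\tilde d}\tilde a_{\tilde d}\,e^{-\tilde d\cdot T/b}
\]
on the box $\Re T=T^0=(T^0_0,1,\dots,1)$, $|\Im T_j|\le4\pi(1+b)$. For $T_0^0$ large and independent of $b$, both series converge absolutely there. By Lemma \ref{L10} and \eqref{chi}, $|\Sigma|\le C$ on the box. Here and below, $C$ is uniform on our compact set of periods.

Shifting $T_j$ by $2\pi\i b$ leaves the second series unchanged. Subtract, and take a Fourier coefficient. Together with the dual argument, this gives for every $j$
\begin{equation}\label{e1}
|a_d\sin(\pi bd_j)|\le Ce^{d\cdot T^0},\qquad|\tilde a_{\tilde d}\sin(\pi\tilde d_j/b)|\le Ce^{\tilde d\cdot T^0/b}.
\end{equation}
This bounds the unpaired coefficients. For a pair, let $\eta=\max_j|d_j-\tilde d_j/b|$. Then \eqref{e1} bounds $\eta|a_d|$ and $\eta|\tilde a_{\tilde d}|$ by $Ce^{d\cdot T^0}$.

Let $\phi_j$ be the convolution of $\frac1{2\pi}e^{\i d_jy}1_{[-\pi,\pi]}$ with $\frac1{2\pi b}e^{\i\tilde d_jy/b}1_{[-\pi b,\pi b]}$. Its Fourier transform at frequency $\nu$ is $\mathsf S(\nu-d_j)\mathsf S(b\nu-\tilde d_j)$, where $\mathsf S(x)=\sin(\pi x)/(\pi x)$. Integrating $\Sigma(T^0+\i y)$ against $\prod_j\phi_j(y_j)$ therefore kills all the terms but two:
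\[
\Big|a_de^{-d\cdot T^0}\prod_j\mathsf S(bd_j-\tilde d_j)+\tilde a_{\tilde d}\,e^{-\tilde d\cdot T^0/b}\prod_j\mathsf S(d_j-\tilde d_j/b)\Big|\le C .
\]
The two factors multiplying the coefficients are both $e^{-d\cdot T^0}(1+O(\eta))$. So $|a_d+\tilde a_{\tilde d}|\le Ce^{d\cdot T^0}$. Write the pair as
\[
(a_d+\tilde a_{\tilde d})\,e^{-d\cdot T}+\tilde a_{\tilde d}\big(e^{-\tilde d\cdot T/b}-e^{-d\cdot T}\big).
\]
Since $d_j=0$ implies $\tilde d_j=0$, this is at most $Ce^{d\cdot T^0}(1+d\cdot\Re T)\,e^{-\frac34d\cdot\Re T}$ for $\Re T_j\ge1$ and $|\Im T_j|\le1$.

Each unpaired term and each pair is meromorphic in $b$, and is bounded on the dense set of Diophantine $b$. It therefore has no real pole, and the bounds hold for every $b$. So for large $\Re T_j$ the grouped series converges absolutely and uniformly. Its sum is continuous in $b$ and holomorphic in $T$, with exponentially small derivatives.

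Choose $T_*$ so that these estimates, (M3) and Lemma \ref{L11} all apply for $T_1,\dots,T_{N-1}\ge T_*-1$. If the level $n$ lies in the region of the theorem, it satisfies \eqref{HM} at nearby Diophantine $b$. By continuity it does so at the given $b$.

Conversely, let $T$ solve \eqref{HM}. The Hessian of $F^{\rm pert}$ is the quadratic form $\hbar^{-1}\sum_{k<l}(T_{kl}+T_N/N)(x_k-x_l)^2$ on $\sum x_k=0$. For large $T_*$ it dominates the derivatives of the series, so the solution is non-degenerate and persists at nearby $b$. At Diophantine $b$, (M3) provides Harnack polynomials $t,\tilde t$ with this mirror image. By Proposition \ref{P9} and Lemma \ref{L11}, they form the level $n$, and in particular $n\in\N^{N-1}$. The continuity in Theorem \ref{T1} gives the same conclusion at the given $b$.
\end{proof}

\section*{Conclusion}

For real periods, the Baxter equations of the $q$-Toda chain have exactly one solution for each $n\in\N^{N-1}$. These solutions obey the Hatsuda--Mari\~no conditions at large radius for every $\hbar$. For Diophantine $\hbar/2\pi$ the conditions give all of them, when $N$ is even or $\ka\ge0$. We have not continued the quantisation function itself down to the lowest levels in the remaining cases. The completeness of separation of variables, and the Toda$_2$ chain of \cite{BKP}, are also not treated.

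\appendix

\section{The Nekrasov--Shatashvili limit}\label{AA}

For $p,q_2\in(0,1)$, put $c=\frac{1-pq_2}{(1-p)(1-q_2)}$ and
\[
\Delta(z)=\frac{(1-z)(1-pq_2z)}{(1-pz)(1-q_2z)},\qquad V(z)=\prod_k\frac{-X_kz}{(z-X_k)(pq_2z-X_k)} .
\]
The instanton coefficients are
\begin{equation}\label{Zn}
Z_n=\frac{c^n}{n!}\oint_{|z_i|=r}\prod_{i=1}^n\frac{V(z_i)\,\dd z_i}{2\pi\i z_i}\prod_{i\ne j}\Delta(z_i/z_j),\qquad\max|X_k|<r<\frac{\min|X_k|}{pq_2}.
\end{equation}
Felder and M\"uller-Lennert \cite[Theorem 1]{FM} prove that this is Nekrasov's sum over $N$-tuples of Young diagrams $(Y_k)$ of total size $n$. Their range of $X$ is smaller, and the identity extends to ours by analyticity. Each term of the sum is a product, over ordered pairs $(k,l)$, of $|Y_k|+|Y_l|$ factors of the form $(1-p^iq_2^jX_k/X_l)^{-1}$. It is thus a power series in $e^{-T_1},\dots,e^{-T_{N-1}}$, divisible by $\prod_{k<l}e^{-(|Y_k|+|Y_l|)T_{kl}}$, and hence by $e^{-n(T_0-T_N)}$. Once $W$ is known to exist, this gives the expansion of $\Pi_k$ stated in Section \ref{S2}.

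\begin{lem}
The limit $W$ exists, with coefficients rational in $(X,p)$. For Diophantine $b$, the Taylor series of $\psi_{k+1}-\psi_k$ in $\eps$ at fixed $\de$ is $-\i D_kW$.
\end{lem}

\begin{proof}
All statements are understood order by order in $\z$. Take $p\in(0,1)$, $q_2=e^{-\eta}$, and the $|X_k|$ close to each other. Let $\langle\cdot\rangle$ be the normalised average defined by \eqref{Zn}.

On the unit circle, $\Delta(z)\Delta(1/z)=(1+O(\eta))\big(1-(1-q_2)^2|1-q_2z|^{-2}\big)$. So $\Delta(z)\Delta(1/z)-1$ is bounded, and its $L^1$ norm is $O(\eta)$. In the Mayer expansion of $\log Z$, a connected graph on $n$ vertices contains a spanning tree. Its absolute integral is therefore $O(\eta^{n-1})$, while $c^n=O(\eta^{-n})$. It follows that, for bounded $a$,
\begin{equation}\label{fac}
\eta\Big\langle\sum_ia(z_i)\Big\rangle=O(1),\qquad\Big\langle\prod_i\big(1+\eta a(z_i)\big)\Big\rangle=\exp\Big\{\eta\Big\langle\sum_ia(z_i)\Big\rangle\Big\}+O(\eta).
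\end{equation}
Along a subsequence, $\eta\langle\sum_iz_i/(z-z_i)\rangle$ converges to a function $g_{\rm o}(z)$ for $|z|>r$ and to a function $g_{\rm i}(z)$ for $|z|<r$. Varying $r$ shows that both are holomorphic on the annulus $\max|X_k|<|z|<\min|X_k|/p$.

Consider the observable
\[
Y(z)=\prod_k(z-X_k)\prod_i\frac{(z-pz_i)(z-q_2z_i)}{(z-z_i)(z-pq_2z_i)} .
\]
Adding an integration variable at $z$ multiplies the integrand by $\prod_k(-X_kz)/\big(Y(z)Y(pq_2z)\big)$. The residue of $Y(pq_2z)$ at $z=z_i$ is $-z_i/c$ times the same function with $z_i$ omitted. Moving the contours across $z$ therefore gives
\[
\langle Y(pq_2z)\rangle_{r<|z|}-\langle Y(pq_2z)\rangle_{r>|z|}=-\z\prod_k(-X_kz)\,\langle1/Y(z)\rangle_{r<|z|}.
\]
Double residues vanish because $\Delta(1)=0$. The $i$-th factor of $Y$ is $1+\eta\big(\frac{z_i}{z-z_i}-\frac{z_i}{z/p-z_i}\big)+O(\eta^2)$. By \eqref{fac}, the last identity tends to
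\begin{equation}\label{RH}
e^{g_{\rm o}(z)-g_{\rm i}(z)}=1+\z V(z)\,e^{g_{\rm o}(z/p)-g_{\rm i}(pz)},
\end{equation}
where now $q_2=1$ in $V$.

Together with $g_{\rm o}(\infty)=0$, \eqref{RH} determines $g_{\rm o}$ and $g_{\rm i}$ order by order through partial fractions. The coefficients are rational in $(z,X,p)$. Those of $g_{\rm o}$ have poles at $X_kp^n$ with $n\ge0$, and those of $g_{\rm i}$ at $X_kp^{-n}$ with $n\ge1$. So the limits exist without passing to a subsequence. Also $g_{\rm o}(0)=g_{\rm i}(0)=:g_0$, since $V(0)=0$. As $\eta\z\partial_\z\log Z\to-g_0$, the limit $W$ exists and is rational. Differentiating $V$ in \eqref{Zn} gives
\[
X_k\partial_{X_k}W=g_0-g_{\rm i}(X_k)-g_{\rm o}(X_k/p).
\]

These rational identities remain valid when $|p|=1$, $p$ is not a root of unity, and the $|X_k|$ are distinct. With $z=e^{2\pi\la/\om_2}$, we have $\z V=\eps^2/\big(t_\de(\la)t_\de(\la+\i\om_1)\big)$. So \eqref{RH} is the Wronskian relation \eqref{Wr}. By \eqref{v}, the Taylor coefficients of $v_\pm$ in $\eps$ are rational in $z$, bounded at infinity, and have poles only at $X_kp^{\pm n}$ with $n\ge1$. Uniqueness of the partial fractions gives
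\[
v_+=e^{g_{\rm o}(z/p)-g_0},\qquad v_-=e^{g_0-g_{\rm i}(z)} .
\]
By \eqref{val}, $\psi_k=\i\log(v_+/v_-)(\de_k)=-\i X_k\partial_{X_k}W-\i g_0$. The term $g_0$ cancels in $\psi_{k+1}-\psi_k$.
\end{proof}

\section{The double sine function}\label{AB}

We use the following standard facts \cite{Rui97,KLS}. Let $\gamma(z)=1/S_2(-\i z|\om_1,\om_2)$. This function is meromorphic and symmetric in the periods. Its poles are at $-\i(n\om_1+m\om_2)$ and its zeros at $\i\Omega+\i(n\om_1+m\om_2)$, for $n,m\in\N$. It satisfies
\[
\gamma(z+\i\om_1)=-2\i\sinh\frac{\pi z}{\om_2}\,\gamma(z),\qquad\gamma(z)\gamma(\i\Omega-z)=1,\qquad\overline{\gamma(z)}=\gamma(-\bar z).
\]
As $\Re z\to\pm\infty$ in a horizontal strip,
\[
\gamma(z)\sim\exp\Big\{\mp\frac{\i\pi}{2\om_1\om_2}\Big[\Big(z-\frac{\i\Omega}2\Big)^2+\frac{\om_1^2+\om_2^2}{12}\Big]\Big\}.
\]
Define $\chi$ by $e^{-\i\chi(x)}=-\gamma(x)/\gamma(-x)$ and $\chi(0)=0$. It is odd, real on $\R$, and holomorphic near $\R$ and for $\Re x\ne0$. For $\Re x>0$ and Diophantine $b$, summing residues in the integral representation of $S_2$ gives
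\begin{equation}\label{chi}
\chi(x)=\frac\pi{\om_1\om_2}\Big(x^2-\frac{\om_1^2+\om_2^2}6\Big)+\frac\pi2+\sum_{n\ge1}\frac1n\Big[\cot(\pi nb)\,e^{-\frac{2\pi nx}{\om_2}}+\cot\Big(\frac{\pi n}b\Big)e^{-\frac{2\pi nx}{\om_1}}\Big].
\end{equation}
The asymptotics of $\gamma$ fix the constant $\pi/2$ modulo $2\pi$. Its value follows by continuity from $\om_1=\om_2=1$, where $\chi'(x)=2\pi x\coth\pi x$ and hence $\chi(x)-\pi x^2\to\pi/6$.

\end{document}
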